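\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}[1]{Eq.~(\ref{#1})}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\noindent\textit{#1.} }{\hfill$\square$\medskip}

\begin{document}

\title{Complete doubling cascade to Nikolaevskii chaos
in systems with one unstable mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, at every sufficiently small value of its bifurcation
parameter, the Nikolaevskii equation passes through infinitely many period
and torus doublings as the system size increases. The doublings obey
Feigenbaum's law, and chaos follows immediately after their accumulation
point. The cycles are stable among odd solutions, and any prescribed number
of stages lie on tori that are stable without symmetry restriction.
\end{abstract}

\maketitle

This paper is about the route to chaos of the Nikolaevskii equation
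\begin{equation}
\partial_t v=-\partial_x^2[\epsilon-(1+\partial_x^2)^2]v-v\partial_x v
\label{nik}
\end{equation}
on a periodic interval of length $L$. We take the conserved mean of $v$ to be
zero and use the $\ell^1$ norm of the Fourier coefficients.
Tanaka \cite{Tanaka} integrated \E{nik} numerically at $\epsilon=0.1$ for
increasing $L$. He found a two-torus, one doubling of it, and then chaos. He
assigned this to the Ruelle-Takens-Newhouse scenario, in contrast to the
Feigenbaum scenario of the Kuramoto-Sivashinsky (KS) equation, and asked
whether \E{nik} follows the Feigenbaum scenario when $\epsilon\ge O(0.1)$.

For small $\epsilon$, the instability of rolls and the resulting chaos were
found by asymptotics and simulation \cite{Trib}, and Matthews and Cox
\cite{MC} derived the amplitude equations. The rigorous results include
Zimmermann's approximation theorem for those equations and computer-assisted
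proofs of existence and instability of rolls (see \cite{Konev} and its
introduction). For odd solutions of the KS equation, Feigenbaum's law has been
observed numerically \cite{SP}, and chaos at one parameter value has been
proved with computer assistance \cite{WZ}. We know of no proof of a doubling
cascade for either equation.

We say that a family of maps has a \emph{complete cascade} in the parameter
$\mu$ if there are $\mu_0<\mu_1<\cdots\to\mu_\infty<\mu_+$ with the following
properties.
\begin{itemize}
\item[(a)] For $\mu_j<\mu<\mu_{j+1}$ there is a hyperbolic attracting cycle
of period $2^j$. At $\mu_{j+1}$ it produces the next cycle by a nondegenerate
supercritical period doubling.
\item[(b)] $\mu_\infty-\mu_j\sim C\delta_F^{-j}$, where $C>0$ and
$\delta_F=4.6692\ldots$ is Feigenbaum's constant.
\item[(c)] For every $\mu\in(\mu_\infty,\mu_+)$ there is a compact invariant
set of positive topological entropy.
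\end{itemize}

\begin{theorem}
For each $N\ge2$ there are $\epsilon_N,c_N>0$ such that, for every
$0<\epsilon<\epsilon_N$, the range $7<L\sqrt\epsilon<8$ contains at least
$c_N\epsilon^{-1/2}$ disjoint intervals of $L$ on each of which the following
hold.
\begin{itemize}
\item[(i)] The state $v=0$ has exactly one unstable pair of wavenumbers.
\item[(ii)] A Poincar\'e map of \E{nik} on odd functions has a complete
cascade in $L$. We denote its parameters by $L_0<L_1<\cdots$ and its periodic
orbits by $\Gamma_j$.
\item[(iii)] Let $j\le N$. On a subinterval that fills at least the fraction
$1-1/N$ of $(L_j,L_{j+1})$, the orbit $\Gamma_j$ lies on an invariant
three-torus that is asymptotically stable among all periodic functions of
zero mean.
\end{itemize}
\end{theorem}

On $\Gamma_j$ the function $\partial_tv$ is odd and $\partial_xv$ is even, so
the translates of $\Gamma_j$ fill an invariant two-torus. Thus (ii) is also an
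infinite sequence of torus doublings. If a nonzero mean $U$ is allowed, the
solutions $U+v(x-Ut,t)$ wind quasi-periodically on these tori for all but
countably many $U$. Without a continuous symmetry, torus doubling is usually
seen to stop after finitely many steps \cite{Kaneko}.

First, we study the three-variable model
\begin{equation}
\ddot p+2\dot p+yp=0,\qquad \dot y=p^2-\delta,\qquad 0<\delta\ll1,
\label{ode}
\end{equation}
to which \E{nik} will be reduced. It is a limiting case of the
Shimizu-Morioka system, the known normal form for a symmetric Takens-Bogdanov
point with an additional slow mode \cite{SST}. Its orbits alternate between
short bursts, in which $y$ rises, and long quiet phases, in which $y$ falls.
The idea of building a return map from these two pieces comes from formal
analyses of the Lorenz equations \cite{FM}. Below, $C$ and $k$ denote positive
constants.

For $\delta=0$ and $u\ge2$, let $(p_u,y_u)$ be the solution with $y_u\to-u$
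and $p_u\sim e^{\gamma t}$ as $t\to-\infty$, where $\gamma=\sqrt{1+u}-1$.
We call it the burst.

\begin{lemma}\label{burst}
The limit $J(u)=y_u(+\infty)$ is finite and analytic in $u$. It satisfies
$J(u)>u$, and $J(u)=o(u^{3/2})$ as $u\to\infty$.
\end{lemma}

\begin{pf}
Put ${\cal N}=(\dot p+p)^2+(y-1)p^2$. Differentiation gives
\begin{equation}
\dot{\cal N}+2{\cal N}=p^4,\qquad
\frac{d}{dt}\Bigl(p\dot p+p^2+\frac{y^2}{2}\Bigr)=\dot p^2. \label{ident}
\end{equation}
While $y\le u$, we have $\int p^2dt\le2u$. If $m$ is the maximum of $p^2$ so
far, then ${\cal N}\le2um$ and $(\dot p+p)^2\le4um$. Integrating
$d|p|^3/dt\le3p^2|\dot p+p|$ gives $m\le12u^{3/2}$, and so
${\cal N}\le24u^{5/2}$. If $y$ never reached $u$, then $\dot p$ would be
bounded and $p$ would tend to zero. The second identity in \E{ident} would
then give $y(+\infty)^2>u^2$, a contradiction.

After $y$ has reached $u$, put $s=y-1$, $p=\sqrt\rho\cos\vartheta$ and
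$\dot p+p=-\sqrt{\rho s}\sin\vartheta$, so that $\rho={\cal N}/s$. Then
\[
\dot s=\rho\cos^2\vartheta,\qquad
\frac{\dot\rho}{\rho}=-2-\frac{\dot s}{s}\sin^2\vartheta,\qquad
\dot\vartheta=\sqrt s-\frac{\rho}{2s}\cos^3\vartheta\sin\vartheta .
\]
Hence $\rho\le48u^{3/2}$, $\rho$ decays exponentially, and $J$ is finite.
The burst joins two normally hyperbolic parts of the line of equilibria
$p=\dot p=0$, the second of which is attracting. Therefore $J$ is analytic.

If $s$ stays below $20u$, the last claim is clear. Otherwise let
$s(t_1)=20u$. For $t\ge t_1$ we have $\rho<s^{3/2}$, so
$|\dot\vartheta-\sqrt s|\le\sqrt s/2$, and $\log\rho$ and $\log s$ have
bounded derivatives in $\vartheta$. In
$d\log s=\rho(s\dot\vartheta)^{-1}\cos^2\vartheta\,d\vartheta$, the
coefficient $\rho(s\dot\vartheta)^{-1}$ therefore changes by a bounded factor
on each half-turn. Summing over half-turns gives
$\int_{t_1}^t\sin^2\vartheta\,d\log s\ge k\log(s/u)-C$, with $k$ and $C$
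independent of $u$. Thus
\[
\dot s\le\rho\le Cu^{3/2}(u/s)^ke^{-2(t-t_1)} .
\]
Integration gives $J^{1+k}\le Cu^{3/2+k}$, whence $J=o(u^{3/2})$.
\end{pf}

Since $y_u-J=O(e^{-2t})$, the tail of the burst is
\begin{equation}
p_u=C_ue^{-t}[\cos(\Omega t+\vartheta_u)+o(1)],\qquad
\Omega=\sqrt{J-1},\quad C_u>0, \label{tail}
\end{equation}
and this formula may be differentiated.

For the quiet phases write $\sigma=1/\delta=\sigma_0+h$. Here
$\sigma_0\to+\infty$ is real, and $h$ is complex and bounded. With $y$ as
independent variable, $V=(p,\dot p)$ satisfies
\begin{equation}
\frac{dV}{dy}=-\frac{\sigma}{1-\sigma p^2}
\begin{pmatrix}0&1\\-y&-2\end{pmatrix}V. \label{slow}
\end{equation}
The linearized equation is solved by
$p=e^{\sigma y}{\rm Bi}(\sigma^{2/3}(1-y))$ and
$p=e^{\sigma y}{\rm Ai}(\sigma^{2/3}(1-y))$. Let $V_\pm=(p_\pm,\dot p_\pm)$
be these two solutions, normalized by $p_\pm(0)=1$. For $y\le0$ we write
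$V=aV_++bV_-$. Define
\[
G(u)=\tfrac23[(1+u)^{3/2}-1]-u .
\]
The asymptotics of Airy functions \cite{Olver} give, for bounded $u$ on or
near the positive axis,
\begin{equation}
p_+(-u)=\frac{e^{\sigma G(u)}(1+O(\delta))}{(1+u)^{1/4}},\qquad
p_-(-u)=\frac{e^{-\sigma(G(u)+2u)}(1+O(\delta))}{(1+u)^{1/4}},
\label{airy}
\end{equation}
and $\dot p_\pm/p_\pm=-1\pm\sqrt{1+u}+O(\delta)$. They also bound the linear
propagator from $y'$ down to $y$ by
\begin{equation}
C\sigma_0\exp\Bigl[\sigma_0\int_y^{y'}({\rm Re}\sqrt{1-s}-1)\,ds\Bigr].
\label{prop}
\end{equation}
Call a quantity \emph{negligible} if it is smaller than every power of
$1/\sigma_0$. While $p$ is negligible, variation of constants shows that the
nonlinear correction in \E{slow} is negligible relative to the bound
(\ref{prop}) times the initial value.

For $\alpha>G(2)$ we define
\[
F(\alpha)=J(G^{-1}(\alpha))-\tfrac23,\qquad
\Phi(\alpha)=\tfrac23\bigl(F(\alpha)-\tfrac13\bigr)^{3/2}.
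\]
By Lemma \ref{burst}, $F\to\infty$ and $F=o(\alpha)$ as $\alpha\to\infty$.

\begin{lemma}\label{passage}
Fix $\bar u\ge0$, and let $\alpha$ lie in a compact interval to the right of
$G(2)$ and $G(\bar u)$. Start at $y=-\bar u$ with
$a=e^{-\sigma\alpha-\xi}$ and $bp_-=\beta ap_+$. After one burst the solution
of \E{ode} descends to $y=0$, where its coefficients are
\begin{equation}
a'=e^{-\sigma\hat F-F'\xi}[\cos(\varphi+\Phi h+\Phi'\xi)+o(1)],\qquad
b'=o(e^{-\sigma_0\hat F}). \label{map}
\end{equation}
Here $F',\Phi,\Phi'$ are evaluated at $\alpha$. The real numbers $\varphi$
and $\hat F=F(\alpha)+o(1)$ depend only on $\alpha$ and $\sigma_0$. The
coefficients are holomorphic in $(\xi,\beta,h)$, and the estimates are
uniform for $|\beta|\le1$ and bounded complex $\xi,h$.
\end{lemma}

\begin{pf}
Put $\delta_0=1/\sigma_0$, $\ell=(\log\sigma_0)^2$ and $u_0=G^{-1}(\alpha)$.
Define $u=u_0+O(\delta_0)$ by $ap_+(-u)=1$, on the branch
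\begin{equation}
\sigma G(u)=\sigma\alpha+\xi+\tfrac14\log(1+u_0)+o(1). \label{defu}
\end{equation}
We integrate \E{slow} along the real $y$ axis, apart from complex end
segments of length $O(\delta_0)$.

Down to $y=-u+\delta\ell$ the amplitude is negligible, and the $V_-$ component
decays exponentially relative to the $V_+$ component. At that point,
therefore, $V=V_+/p_+(-u)$ up to a negligible relative error. We label this
moment $t=-\ell$. By \E{airy},
$V=e^{-\gamma\ell}[(1,\gamma)+O(\delta_0\ell^2)]$ there.

For $|t|\le\ell$ put $y=-u-\delta t+z$, so that
\[
\ddot p+2\dot p+(z-u-\delta t)p=0,\qquad \dot z=p^2,\qquad z(-\ell)=0.
\]
Let $\omega(t)=e^{\gamma(u_0)t}$ for $t<0$ and $\omega(t)=e^{-t}$ for $t>0$.
Along the burst, let $\omega W$ be a variation of $V$ and $\zeta$ a variation
of $z$. For $t\ge t'$ they satisfy
\[
|W(t)|\le C|W(t')|+C\int_{t'}^t|\zeta|,\qquad |\dot\zeta|\le C\omega^2|W| .
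\]
We compare this with $\ddot I=C\omega^2I$, whose solutions grow at most
linearly as $t\to\pm\infty$. It follows that the variational propagator is
$O(\ell^2)$ on $[-\ell,\ell]$. Hence $(V/\omega,z)$ differs from its value
on the burst $(p_u,y_u)$ by $O(\delta_0\ell^C)$. In particular,
$w:=z(\ell)-u=J(u)+O(\delta_0\ell^C)$.

With the initial value $V_+/p_+(-u)$, the same estimate holds on the larger
polydisc $|u-u_0|\le\delta_0^{1/2}$, $|\delta-\delta_0|\le\delta_0^{3/2}$.
Our parameters lie in a polydisc that is smaller by a factor
$O(\delta_0^{1/2})$. Cauchy's estimate therefore gives
\begin{equation}
w=J(u)+w_0+o(\delta_0), \label{w}
\end{equation}
where $w_0=O(\delta_0\ell^C)$ is real and independent of $\xi,\beta,h$.

From $y=w-\delta\ell$ down to $y=0$ the amplitude is again negligible, by
(\ref{prop}). For $y>1$ the functions Bi and Ai are asymptotic to
$\pi^{-1/2}\sigma^{-1/6}(y-1)^{-1/4}$ times $\cos\Psi$ and $\sin\Psi$, where
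$\Psi(y)=\frac23\sigma(y-1)^{3/2}+\frac\pi4$. Moreover,
$\Psi(w)-\Psi(w-\delta\ell)=\Omega\ell+o(1)$. We expand the tail (\ref{tail})
in these two solutions at $t=\ell$ and evaluate the result at $y=0$:
\[
a'=C_{u_0}\Omega^{1/2}e^{-\sigma(w-2/3)}[\cos(\Psi(w)+\vartheta_{u_0})+o(1)],
\qquad b'=o(e^{-\sigma(w-2/3)}).
\]
By Eqs.~(\ref{defu}) and (\ref{w}), the quantities $\sigma(w-\frac23)$ and
$\Psi(w)$ equal $\sigma F+F'\xi+o(1)$ and $\sigma\Phi+\Phi'\xi+o(1)$, up to
real terms of size $O(\ell^C)$ that do not depend on $\xi,\beta,h$.
Absorbing these terms and the prefactor in $\hat F$ and $\varphi$ gives
\E{map}.
\end{pf}

The map (\ref{map}) has folds, and $\log|a'|$ is strongly expanded near the
zeros of $a'$. We combine a fold in one burst with a nearby zero in the next.
The rescaling is modeled on that of a homoclinic tangency \cite{PT}.

\begin{lemma}\label{quad}
Let $M,\Delta>0$. There are an affine increasing function $c$ of $\sigma$,
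and analytic coordinates $(X,Y)$ on a piece of the plane $y=0$, which may
depend on $c$, with the following property. The return map of \E{ode} after
two bursts is real for real arguments, holomorphic for $|c|,|X|,|Y|<M$, and
within $\Delta$ of $(X,Y)\mapsto(c+X^2,0)$ there. The imaginary part of the
return time can be made arbitrarily small, and the solutions exist along the
segment from $0$ to that time.
\end{lemma}

\begin{pf}
Let $\chi=(\alpha-\frac13)F'/(F-\frac13)$. This is the derivative of
$\log(F-\frac13)$ with respect to $\log(\alpha-\frac13)$. Since $F\to\infty$
and $F=o(\alpha)$, there are arbitrarily distant intervals on which
$0<\chi<1$. In one of them choose a regular value $\alpha_2$ of $F$ with
$F(\alpha_2)<\alpha_2$. Then choose $\alpha_1>\alpha_2$ with
$F(\alpha_1)=\alpha_2$. Subscripts $1$ and $2$ will denote values at these
points. Fix $\bar u$ with
\begin{equation}
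G(\bar u)<\alpha_1<G(\bar u)+\bar u. \label{ubar}
\end{equation}

We label solutions of \E{slow} on $[-\bar u,0]$ by the boundary data
$\bar a=a(-\bar u)$ and $b=b(0)$. Take
$|\bar a|\le e^{-\sigma_0(G(\bar u)+k)}$ and $|b|\le e^{-k\sigma_0}$, with $k$
small. By \E{airy}, the Green operator of this boundary value problem is
uniformly bounded in the three norms $\sup|V|$ and $\sup|V/p_\pm|$. The
nonlinearity has Lipschitz constant $O(\sigma_0^2e^{-2k\sigma_0})$. The
contraction principle gives a holomorphic solution with
\begin{equation}
\partial_{\bar a}V=V_++o(|p_+|),\qquad \partial_bV=V_-+o(|p_-|).
\label{bvp}
\end{equation}
In particular, $a(0)=a_0(b)+\bar a(1+o(1))$ with $a_0(b)=o(b)$, and
$(\bar a,b)$ are coordinates on $y=0$.

Put $\bar a=e^{-\sigma\alpha_1-\xi}$. We apply Lemma \ref{passage} first with
$(\bar u,\alpha_1)$ and then with $(0,\hat F_1)$. Call the constants of the
second application $\hat F_2$ and $\varphi_2$, and put
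$b=e^{-\sigma\hat F_2}\eta$ with $|\eta|<1$. By \E{bvp}, $\beta=o(1)$ in the
first application. Take a sequence of $\sigma_0$ along which $\varphi_1$ and
$\varphi_2$ converge modulo $2\pi$, and use their limits to define
\[
\theta_1=\varphi_1+\Phi_1h+\Phi_1'\xi,\qquad
\xi_2=F_1'\xi-\log\cos\theta_1,\qquad
\theta_2=\varphi_2+\Phi_2h+\Phi_2'\xi_2 .
\]
Near real points with $\cos\theta_1>0$, the second application has data
$\xi_2+o(1)$ and $\beta=o(1)$. The return map $(\xi,\eta)\mapsto(\xi',\eta')$
is therefore determined by
\begin{equation}
d\,e^{-\xi'}(1+o(1))=\Theta(\xi,\eta,h),\qquad \eta'=H(\xi,\eta,h),\qquad
d=e^{-\sigma(\alpha_1-\hat F_2)}. \label{ret}
\end{equation}
Here $\Theta\to\Theta_0=e^{-F_2'\xi_2}\cos\theta_2$ and $H\to0$ on fixed
complex neighborhoods, and the term $o(1)$ is holomorphic in
$(\xi',\eta',h)$. The number $d$ is exponentially small because
$\alpha_1>F_2$. The functions $\Theta$ and $H$ depend on $\eta$ only through
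the first $\beta$. Equations (\ref{airy}), (\ref{ubar}) and (\ref{bvp}) thus
give
\begin{equation}
|\Theta_\eta|+|H_\eta|\le
Ce^{-\sigma_0(\hat F_2+2G(\bar u)+2\bar u-\alpha_1)}=o(|d|). \label{trans}
\end{equation}

Since $\Phi_1'\ne0$, there is a line $\theta_1={\rm const}$ with
$\cos\theta_1>0$ on which $\partial_\xi\xi_2=F_1'+\Phi_1'\tan\theta_1$
vanishes. On this line,
\[
\partial_\xi^2\theta_2=\frac{\Phi_2'\Phi_1'^2}{\cos^2\theta_1}>0,\qquad
\partial_h\theta_2=\Phi_2-\frac{\Phi_2'F_1'\Phi_1}{\Phi_1'}
=\Phi_2[1-\chi(\alpha_2)]>0 .
\]
So $\theta_2$ is a nonconstant affine function along the line, and
$\cos\theta_2$ vanishes at some point of it. At that point
$\Theta_0=\partial_\xi\Theta_0=0$ and
$\partial_h\Theta_0\,\partial_\xi^2\Theta_0>0$. The implicit function theorem
gives a nearby real parameter $h_*$ and a fixed point $(\xi_*,\eta_*)$ of
\E{ret} at which $\Theta_\xi=0$.

Let $d_*=d(h_*)$. Take $\xi-\xi_*$ and $\eta-\eta_*$ of order $d_*$, and
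$h-h_*$ of order $d_*^2$. Taylor's formula and \E{trans} give
$\eta'-\eta_*=o(d_*)$ and
\[
-d_*e^{-\xi_*}(\xi'-\xi_*)
=\Theta_h(h-h_*)+\tfrac12\Theta_{\xi\xi}(\xi-\xi_*)^2+o(d_*^2).
\]
This is the required form in the variables
\[
X=-\frac{e^{\xi_*}\Theta_{\xi\xi}}{2d_*}(\xi-\xi_*),\qquad
Y=\frac{\eta-\eta_*}{d_*},\qquad
c=\frac{e^{2\xi_*}\Theta_h\Theta_{\xi\xi}}{2d_*^2}(h-h_*).
\]
By Cauchy's estimate, on this domain each piece of orbit and its transit time
are within $O(\sigma_0^Cd_*)$ of those of the real periodic orbit. That orbit
is bounded uniformly in $\sigma_0$, so the solutions extend to a strip of
fixed width around the real time interval. This proves the last assertion.
\end{pf}

A unimodal return map does not by itself imply Feigenbaum's law, and our
return map will be infinite-dimensional. The next lemma adapts the
finite-dimensional argument of Collet, Eckmann and Koch \cite{CEK}.

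We use the following known facts. Let ${\cal D}=\{|X^2-1|<5/2\}$. On even
bounded holomorphic functions on ${\cal D}$ with $f(0)=1$, consider the
operator ${\cal R}f(X)=f(f(f(1)X))/f(1)$. It has a hyperbolic fixed point $g$
with one unstable direction, whose eigenvalue is $\delta_F$. The map $g$ is
unimodal on $[-1,1]$, with $g''(0)<0$, negative Schwarzian derivative, and
$\lambda=g(1)=-0.3995\ldots$ \cite{Lanford}. The sets $\lambda{\cal D}$ and
$g(\lambda{\cal D})$ are relatively compact in ${\cal D}$
\cite{Lanford,BOT}. After finitely many renormalizations, the quadratic
family crosses the stable manifold transversally. The unstable manifold
crosses transversally the hybrid class of every real quadratic map
$c+X^2$ with $-2\le c<1/4$ \cite{Lyubich}. In particular, one of its local
branches carries a sequence of doublings as in (a), and the maps on the other
have positive entropy.

\begin{lemma}\label{univ}
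Let $E$ be a real Banach space. There are $M,\Delta>0$ with the following
property. Let $P_c(X,Y)$ be holomorphic for $|c|,|X|<M$ and $Y$ in the unit
ball of the complexification of $E$. If it is real for real arguments and
within $\Delta$ of $(c+X^2,0)$, then it has a complete cascade in $-c$,
starting from $c=0$.
\end{lemma}

\begin{pf}
The map $\tilde g(X)=g(\lambda X)$ sends ${\cal D}$ compactly into itself, so
its iterates converge to a fixed point $X_*$, which lies in $(0,1)$. From
$g\circ\tilde g=\lambda g$ we obtain $g(X_*)=0$, $\tilde g'(X_*)=\lambda$ and
$g'(1)=1/\lambda$.

Consider bounded holomorphic maps $P=(P_1,P_2)$ near $(g,0)$ on
${\cal D}\times\{\|Y\|<1\}$, normalized by
\[
P_1(0,0)=1,\qquad \partial_XP_1(0,0)=0,\qquad P_2(X,0)=O((X-X_*)^3).
\]
Define ${\cal R}P={\cal H}^{-1}\circ P\circ P\circ{\cal H}$, where
${\cal H}(X,Y)=(X_0+\lambda'X,\ Y/10+\Pi(X))$ and $\Pi$ is an $E$-valued
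polynomial of degree at most two. Since $g''(0)\ne0$ and $g'(X_*)\ne0$, the
implicit function theorem determines $(X_0,\lambda',\Pi)$ near
$(0,\lambda,0)$ so that ${\cal R}P$ is normalized. This operator is analytic
and extends the previous one.

Its derivative at $(g,0)$ is block triangular. Besides the block of even
functions of $X$, there are three diagonal blocks.
\begin{itemize}
\item The odd part $e=O(X^3)$ of $P_1(X,0)$ is sent to
$\lambda^{-1}g'(\tilde g(X))e(\lambda X)$. The spectral radius is at most
$\lambda^{-2}|\lambda|^3<1$.
\item The part $e=P_1(X,Y)-P_1(X,0)$ is sent to
$\lambda^{-1}g'(\tilde g(X))e(\lambda X,Y/10)$. The spectral radius is at
most $\lambda^{-2}/10<1$.
\item The component $P_2$ is sent to $10P_2(\tilde g(X),0)$. The spectral
radius is at most $10|\lambda|^3<1$.
\end{itemize}
So $(g,0)$ is hyperbolic and has the same unstable manifold as $g$.

For large $M$ and small $\Delta$, a fixed iterate of $P_c$, once normalized,
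is close to the renormalized quadratic family. It therefore crosses the
stable manifold transversally at some $c_\infty$. We now use the scaled
inclination lemma \cite{CEL}. It says that the $j$th renormalization of the
map with $c=c_\infty-\mu\delta_F^{-j}$ converges, for small $\mu$ and with
derivatives in $\mu$, to a parametrization $(g_\mu,0)$ of the unstable
manifold. The convergence is uniform over the families considered.

Hyperbolic cycles and nondegenerate doublings persist. Apply this on a
compact interval of $\mu$ that contains two consecutive doublings in its
interior. The intervals for successive $j$ overlap, and we obtain (a) and (b)
beyond a level independent of $\Delta$. The finitely many earlier levels
persist from the quadratic family if $\Delta$ is small. On the other branch,
each $g_\mu$ has an expanding Cantor set of positive entropy \cite{dMvS}. Its
two-sided orbits persist under $C^1$-small perturbations of $(g_\mu,0)$, by
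the implicit function theorem in the space of bounded sequences. Compactness
of a fundamental interval of $\mu$ gives (c).
\end{pf}

Now, we reduce \E{nik} to \E{ode} by two successive limits. All equations are
extended holomorphically by treating complex conjugates as independent
variables. Times lie in a narrow sector around the positive axis, and are
bounded and bounded away from zero. Consider any set of data, parameters and
times for which the solutions of a limit system are uniformly bounded along
the time segments. We say that a family of systems \emph{converges} to the
limit system if, on every such set, its solutions are eventually bounded and
its time maps converge uniformly. Variables absent from the limit system have
bounded initial values and must tend to zero. By Cauchy's estimate and the
implicit function theorem, derivatives and Poincar\'e maps then converge too.

Let $n$ be a large integer, and introduce $\kappa$, $r$ and $T$ by
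\begin{equation}
L=\frac{2\pi}{q}=2\pi\Bigl(n+\frac\kappa8\Bigr),\qquad
\epsilon=rq^2,\qquad T=q^2t. \label{par}
\end{equation}
Write $v=\sum_miv_me^{imqx}$, with $v_{-m}=-\bar v_m$ and $v_0=0$. Odd
functions correspond to real $v_m$. Then \E{nik} becomes
\[
\partial_tv_m=q^2\Lambda_mv_m+\frac{mq}2\sum_lv_lv_{m-l},\qquad
\Lambda_m=m^2[\epsilon-(1-m^2q^2)^2].
\]
Following \cite{MC}, put $v_j=q^2f_j$ and $v_{n+j}=q^{3/2}A_j$ for
$|j|<n/4$. For the remaining $m>0$, put $v_m=q^{5/2}B_m$.

\begin{lemma}\label{toMC}
As $n\to\infty$ with $\kappa$ and $r$ bounded, \E{nik} converges in $\ell^1$
to the Matthews-Cox equations
\begin{equation}
\partial_Tf_j=-j^2f_j-j\sum_lA_{l+j}\bar A_l,\qquad
\partial_TA_j=(\nu+\kappa j-4j^2)A_j+\sum_lf_lA_{j-l}, \label{mc}
\end{equation}
where $\nu=r-\kappa^2/16$.
\end{lemma}

\begin{pf}
Three indices of modulus less than $n/4$ cannot add up to a nonzero multiple
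of $n$. Hence
\begin{align*}
\partial_Tf_j&=\Lambda_jf_j-j\sum_lA_{l+j}\bar A_l+j\,O(q),\\
\partial_TA_j&=\Lambda_{n+j}A_j+(n+j)q\sum_lf_lA_{j-l}+O(q^{1/2}),\\
\partial_TB_m&=\Lambda_mB_m+m\,O(q^{-1/2}),
\end{align*}
where $O(\cdot)$ denotes a quadratic map of $\ell^1$ with the indicated norm.
To work in one space for all $n$, we keep the unused coordinates of $f,A,B$,
let them decay at the rate $n^2$, and include them in the two displayed sums.
They vanish on every bounded complete orbit.

For fixed $j$ we have $\Lambda_j\to-j^2$,
$\Lambda_{n+j}\to\nu+\kappa j-4j^2$ and $(n+j)q\to1$. Both rates satisfy
${\rm Re}(T\Lambda)\le(C-kj^2)|T|$ for $|j|<n/4$. So the diagonal kernels in
the integral equations for $f$ and $A$ converge in norm for each $T\ne0$, and
are bounded by $C|T|^{-1/2}$. For the remaining modes,
${\rm Re}(T\Lambda_m)\le-km^2|T|$ and $m\ge n/4$. Their kernel is bounded by
$Cn^{1/2}|T|^{-1/2}e^{-kn^2|T|}$, whose integral is $O(n^{-1/2})$. Dominated
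convergence and the singular Gronwall inequality prove the claim.
\end{pf}

For $\nu=0$, \E{mc} has a roll solution $A_0=R$ of every amplitude $R$. Near
these rolls write $A_j=e^{i\phi}\tilde A_j$ with $\tilde A_0=R>0$. Put
$S_j=\tilde A_j+\overline{\tilde A_{-j}}$ and
$D_j=\tilde A_j-\overline{\tilde A_{-j}}$. The linearization splits into
blocks
\[
\partial_Tf_j=-j^2f_j-jRS_j,\quad
\partial_TS_j=-4j^2S_j+\kappa jD_j,\quad
\partial_TD_j=-4j^2D_j+\kappa jS_j+2Rf_j,
\]
with the characteristic polynomials \cite{MC}
\begin{equation}
(s+j^2)[(s+4j^2)^2-\kappa^2j^2]+2\kappa j^2R^2 . \label{char}
\end{equation}
At $\kappa=\sqrt{24}$ and $\kappa R^2=4$, these become
\[
s^3+9j^2s^2+24j^2(j^2-1)s+8j^2(2j^2-1)(j^2-1).
\]
For $j=1$ this is $s^2(s+9)$. For $j\ge2$ all coefficients are positive and
$27j^2>2j^2-1$, so the block is stable by the Routh-Hurwitz criterion. We
unfold this Takens-Bogdanov point by
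\begin{equation}
\kappa^2=24-18\tau,\qquad \nu=-\tfrac9{16}\tau^3\delta . \label{unfold}
\end{equation}

\begin{lemma}\label{toODE}
Let $\tau\to0$ in a narrow sector around the positive axis, with $\delta$
bounded. In the time $\tau T$ and the coordinates defined below, \E{mc}
converges to
\begin{equation}
\ddot p+2\dot p+yp=0,\qquad \dot y=|p|^2-\delta,\qquad \dot\phi=0,\qquad
p\in\mathbb C. \label{code}
\end{equation}
On odd functions $p$ is real and $\phi=0$, which gives \E{ode}.
\end{lemma}

\begin{pf}
Let $W$ collect the variables with $j\ge2$, and put
\[
z_0=f_1,\quad z_1=-f_1-RS_1,\quad z_2=f_1+5RS_1-\kappa RD_1,\quad
Q=16-\kappa^2+2\kappa R^2 .
\]
Define $(p,p_1,y,Z_1,Z_2)$ by
\[
z_0=\tfrac34\tau^{3/2}p,\quad z_1+\tfrac19z_2=\tfrac34\tau^{5/2}p_1,\quad
Q=9\tau^2y,\quad z_2=\tau^3Z_1,\quad W=\tau^{5/2}Z_2 .
\]
On bounded sets of these variables, $\partial_TR$, $\partial_T\phi$ and $\nu$
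are $O(\tau^3)$. The coupling of the first harmonic to $W$ is $O(\tau^4)$.
The $z_i$ put the block $j=1$ in companion form, so \E{char} gives, up to
$O(\tau^4)$,
\[
\partial_Tz_0=z_1,\qquad\partial_Tz_1=z_2,\qquad
\partial_Tz_2=-9z_2-18\tau z_1-Qz_0 .
\]
Also $\partial_TR=\nu R-{\rm Re}(\bar f_1D_1)+O(\tau^5)$, where
$\kappa RD_1=-4z_0-5z_1-z_2$ and $\kappa R^2=4+O(\tau)$. Hence
$\partial_TQ=16(\nu+|z_0|^2)+O(\tau^4)$. In the time $\tau T$ we obtain, up to
$O(\tau^{1/2})$,
\[
\dot p=p_1,\quad \dot p_1=-2p_1-yp,\quad \dot y=|p|^2-\delta,\quad
\dot\phi=0,\quad \tau\dot Z_1=-9Z_1,\quad \tau\dot Z_2={\cal L}Z_2 .
\]
Here ${\cal L}$ consists of the blocks $j\ge2$ at the Takens-Bogdanov point,
and the error in the last equation carries at most one factor $j$. These
blocks are stable and equal $-j^2{\rm diag}(1,4,4)+O(j)$, so their
exponentials are bounded by $Ce^{-kj^2|T|}$. Variation of constants gives
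$Z=O(e^{-k|T|})+O(\tau^{1/2})$. Gronwall's inequality for the first four
equations completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem 1]
Let $E$ be the space of real $(Y,Z_1,Z_2,B)$, and take $M,\Delta$ from
Lemma \ref{univ}. We decrease $\Delta$, depending on $N$, when needed for
(iii). Apply Lemma \ref{quad} with a larger radius and tolerance $\Delta/3$.
This fixes a small disc of values of $\delta$. By Lemma \ref{toODE}, there is
a small $\tau_0$ such that the Poincar\'e map of \E{mc} on odd functions is
within $2\Delta/3$ of $(c+X^2,0)$ for $\tau$ in a complex neighborhood of
$[\tau_0,2\tau_0]$ of fixed relative width. By Lemma \ref{toMC}, the
Poincar\'e map of \E{nik} is within $\Delta$ of $(c+X^2,0)$ for these $\tau$
and all large $n$.

Next we hold $\epsilon$ fixed. Equations (\ref{par}) and (\ref{unfold})
require
\[
\tau+\tfrac12\tau^3\delta
=\tfrac89\bigl[\tfrac32-\epsilon(n+\kappa/8)^2\bigr]
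=\tfrac89\bigl(\tfrac32-\epsilon n^2\bigr)+O(\sqrt\epsilon),
\]
where the last term is holomorphic in $\tau$ and independent of $\delta$.
For small $\epsilon$, at least $c_N\epsilon^{-1/2}$ integers $n$ satisfy
$\frac43\tau_0\le\frac89(\frac32-\epsilon n^2)\le\frac53\tau_0$. For each of
them there is a holomorphic solution $\tau(\delta)$ in the permitted range,
with $d\tau/d\delta<0$ for real $\delta$. So $\kappa$ and $L$ increase with
$\delta$, and $L$ is an analytic function of $-c$ with positive derivative.
Lemma \ref{univ} now gives (ii). The intervals for different $n$ are disjoint
because $0<\kappa/8<1$. On all of them $L\sqrt\epsilon=2\pi\sqrt r$ is close
to $2\pi\sqrt{3/2}=7.69\ldots$.

A mode $m=n+j>0$ can be unstable only if $|j-\kappa/8|<\sqrt r$. For these
$j$ and large $n$, its growth rate has the sign of $\nu+\kappa j-4j^2$. Since
$\nu$ is small and negative and $\kappa$ is close to $\sqrt{24}$, this is
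positive only for $j=1$. This proves (i).

For (iii), take compact subintervals that fill the fraction $1-1/(2N)$ of the
first $N+1$ stability intervals of the quadratic family. For small $\Delta$,
the first $N+1$ doubling parameters are close to those of that family, and
\E{ode} has the corresponding attracting cycles on the subintervals. Also $L$
is nearly affine in $c$, since the disc of $\delta$ is small. Regard such a
cycle as a solution of \E{code}. Imaginary perturbations of $p$ satisfy the
same linear equation as $p$ itself, so their Floquet multipliers are $1$ and
$e^{-2\times{\rm period}}$. Together with $\phi$ and the time shift, this gives
exactly three multipliers equal to $1$. The others lie inside the unit
circle.

For small $\tau_0$, the monodromy operator of the corresponding orbit of
\E{mc} therefore has exactly three eigenvalues outside a disc of radius less
than one. Equation (\ref{mc}) has the symmetries $A_j\mapsto e^{i\phi}A_j$
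and $(f_j,A_j)\mapsto e^{ij\theta}(f_j,A_j)$. Their generators and the time
derivative are three independent eigenvectors with eigenvalue $1$. Hence the
group orbit of the cycle is a normally hyperbolic attracting three-torus.

A compact normally hyperbolic attracting manifold of a $C^1$ map of a Banach
space persists under $C^1$-small perturbations, and it remains the maximal
invariant set in a fixed neighborhood \cite{BLZ}. By Lemma \ref{toMC}, this
applies to a fixed time map of \E{nik} for large $n$, uniformly on our
compact parameter sets. By maximality, the perturbed torus is invariant under
the semiflow and contains $\Gamma_j$. This proves (iii).
\end{pf}

Finally, we compare the result with \cite{Tanaka} and state what remains open.
The Nikolaevskii equation does exhibit the Feigenbaum scenario, and it does so
arbitrarily close to $\epsilon=0$. Torus doubling is no evidence against this
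scenario, because here the two describe the same cascade. The theorem does
not cover the value $\epsilon=0.1$ or the particular attractors computed in
\cite{Tanaka}. Our systems are small in the number of unstable modes, but they
contain of order $\epsilon^{-1/2}$ wavelengths. The cascades occupy narrow
intervals of $L$, and other attractors may coexist with them. Chaos is proved
in the sense of positive entropy. We do not determine the flow on the
three-tori, and after the $N$th doubling we prove stability only among odd
functions. It remains open whether, at one fixed $\epsilon$, all tori of a
cascade can be stable to arbitrary perturbations.

\end{document}
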